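\documentclass[aps,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\Lobs}{\Lambda_{\rm obs}}

\begin{document}

\title{Dark energy from Planckian friction through the electroweak crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perez and Sudarsky have argued that spacetime discreteness exerts a friction of dimensionless strength $\alpha$ on massive spinning particles, and that the energy lost in the early universe produces a cosmological constant $\Lambda\approx4\alpha\Lobs$. Their estimate relies on a chosen transition temperature, an ultrarelativistic approximation and a cutoff. We remove all three. We obtain the energy-violation current in closed form for any mass and temperature, include the Higgs potential in the curvature, and integrate through the whole electroweak crossover. At leading order the standard model gives $\Lambda\approx2.3\times10^{3}\alpha\Lobs$, which fixes $\alpha\approx4\times10^{-4}$. A separate argument, based on the published standard model pressure, gives $\Lambda>400\,\alpha\Lobs$. This bound extends to a general class of quantum realizations of the force and to thermal histories with early matter domination. The agreement found for $\alpha\sim1$ therefore does not survive. We also show that a thermalized spinning particle with a bare mass makes $\Lambda$ grow as a power of the reheating temperature.
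\end{abstract}

\maketitle

The expansion of the universe is accelerating \cite{Riess,Perlmutter} at a rate well described by a cosmological constant $\Lobs\approx4.24\times10^{-84}\GeV^2$ \cite{Planck}. There is no accepted explanation of this number \cite{Weinberg}. A proposal that ties it to known particle physics should therefore be worked out as accurately as that physics allows.

Josset, Perez and Sudarsky \cite{JPS} showed that, in unimodular gravity (UG), energy lost by matter accumulates as dark energy. Perez and Sudarsky \cite{PS} then proposed a specific loss, a friction caused by Planckian granularity, and estimated that its action at the electroweak (EW) transition gives $\Lambda\approx4\alpha\Lobs$ (see also \cite{PSB}). Later work has adopted the conclusion that a coupling of order one reproduces the observations \cite{PS2,Landau}. A recent Hamiltonian model of the dissipation \cite{PPR} is, as its authors note, too simple to supply a number. The estimate of \cite{PS} thus remains the quantitative basis of the idea, and it has three limitations. The transition temperature is left as a parameter, with the quoted value corresponding to $100\GeV$. The particles are treated as ultrarelativistic, and the integration stops when the top mass reaches half the temperature. Finally, the curvature is sourced by the particles alone, without the Higgs potential. Refinements were expected to leave the order of magnitude unchanged.

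In this paper we overcome these limitations and find that the result changes by almost three orders of magnitude. We derive an exact expression for the current, prove that a broad class of quantum versions of the force can only increase it, and reduce $\Lambda$ to an integral over the equation of state of the standard model (SM). We evaluate this integral at leading order with no adjustable temperature, and we bound it from below using published higher order results \cite{LM,DR}. The idea that the trace of the energy-momentum tensor at the EW crossover leaves a remnant vacuum energy also appears, through a different mechanism, in \cite{KV}.

We keep the physical hypotheses of \cite{PS} and do not attempt to derive them. The first is that a particle of mass $m$, four-velocity $u^\mu$ and spin $s^\mu$ obeys
\be\label{force}
u^\mu\nabla_\mu u^\nu=\alpha\,\frac{m}{m_p^2}\,{\rm sign}(s\cdot\xi)\,{\mathbf R}\,s^\nu .
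\ee
Here $\alpha>0$, $\mathbf R$ is the scalar curvature, $\xi^\mu$ is the four-velocity of the cosmic fluid, $\hbar=c=1$, and $m_p=G^{-1/2}=1.221\times10^{19}\GeV$. For SM particles $m$ is the mass induced by the Higgs condensate, so the force vanishes above the crossover. Contracting \eqref{force} with $m\xi_\nu$, and dividing by the Lorentz factor $E/m$, gives the energy lost to friction per unit comoving time,
\be\label{loss}
-\frac{dE}{dt}\Big|_{\rm fr}=\alpha\,\frac{m^2}{m_p^2}\,{\mathbf R}\,\frac{m}{E}\,|s\cdot\xi| .
\ee

The second hypothesis is that gravity is described by UG. We work in a flat FLRW spacetime, where the current $J_\nu\equiv8\pi G\nabla^\mu{\mathbf T}_{\mu\nu}$ is automatically closed. The field equations are then Einstein's equations with a variable $\Lambda$ satisfying $d\Lambda=J$ \cite{JPS}. If $Q$ is the energy lost per unit time and volume, this means
\be\label{UG}
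\dot\Lambda=8\pi G\,Q,\qquad {\mathbf R}=8\pi G\,\Theta+4\Lambda,
\ee
where $\Theta\equiv\rho-3P$. The term $4\Lambda$ is negligible in the early universe and will be dropped. The third hypothesis is that the constant of integration vanishes, so that without friction the cold SM vacuum would be flat. Accordingly, $\rho$ and $P$ are measured from that vacuum.

We now compute $Q$. Take a species with $g$ internal states, spin $s$ and occupation numbers $N(E)=1/(e^{E/T}\pm1)$. Upper signs refer to fermions throughout, and chemical potentials are negligible. If $\theta$ is the angle between the momentum and the rest-frame spin, a boost gives $|s\cdot\xi|=s\,(p/m)|\cos\theta|$. The plasma is unpolarized, and the mean of $|\cos\theta|$ over the sphere is $1/2$. By \eqref{loss}, a particle of momentum $p$ loses on average the power
\be\label{power}
{\cal P}(p)=\alpha\,\frac{m^2}{m_p^2}\,{\mathbf R}\,\frac{s}{2}\,\frac{p}{E}.
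\ee
Collisions and exchanges with the condensate conserve the total energy, and the friction is far too weak to disturb equilibrium. Hence $Q$ is the sum of \eqref{power} over all particles in a unit volume. Using $p\,dp=E\,dE$ and expanding $N$ in powers of $e^{-E/T}$, we find
\be\label{flux}
\int\!\frac{d^3p}{(2\pi)^3}\,\frac{p}{E}N=\int_m^\infty\!\frac{dE}{2\pi^2}(E^2-m^2)N=\frac{T^3}{\pi^2}\Phi_\pm(y),
\ee
where $y=m/T$ and
\be\label{Phi}
\Phi_\pm(y)=\sum_{k\ge1}(\mp1)^{k+1}e^{-ky}\Big(\frac{y}{k^2}+\frac{1}{k^3}\Big).
\ee
Summing over species and using \eqref{UG} gives
\be\label{current}
J=\frac{32\,\alpha}{m_p^6}\,\Theta\,T^5\,{\cal S}\,dt,\qquad
{\cal S}\equiv\sum_i g_i s_i\,y_i^2\,\Phi_\pm(y_i).
\ee
This holds for all values of $m_i/T$, so no cutoff is needed.\footnote{\label{fourpi}For Boltzmann statistics and $m\ll T$ one has $\Phi\to1$, and the trace due to species $i$ is $\Theta_i=g_im_i^2T^2/2\pi^2$. Then \eqref{current} reads $J=\alpha T{\mathbf R}\,m_p^{-2}\,[8\pi G\sum_is_i\Theta_i]\,dt$. The corresponding expression in \cite{PS} is larger by $4\pi$, because the integral over spin directions is not divided there by the area of the sphere. Keeping that normalization would multiply all our values of $\Lambda/\alpha$ by $4\pi$.}

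Equation \eqref{force} treats the spin classically and ignores the exclusion principle, so one may ask whether quantum effects suppress \eqref{current}. Consider any Markovian dynamics \cite{Lindblad,Davies} whose jump operators $L=\sum_{a,b}l_{ba}\,c_b^\dagger c_a$ move one particle to another state of the same species and lower its energy by a definite amount $\omega_L>0$. The size and direction of the jumps are arbitrary. A lone particle makes transitions at the rates $w_{ab}=\sum_L|l_{ba}|^2$, and it loses the power ${\cal P}_a=\sum_bw_{ab}(E_a-E_b)$. We say that the dynamics realizes the force if ${\cal P}_a$, averaged over spin states, equals the average of the operator version of \eqref{loss}. That operator is unambiguous, because $s\cdot\xi$ becomes $-p/m$ times the helicity. The condition is therefore \eqref{power} with $s/2$ replaced by the mean absolute helicity $\sigma$, which is $1/2$ for spin $1/2$ and $2/3$ for spin $1$.

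Each $L$ lowers the free Hamiltonian by $\omega_L$, so the gas loses energy at the rate $\sum_L\omega_L\langle L^\dagger L\rangle$. In the thermal state Wick's theorem gives
\be\label{wick}
\sum_L\omega_L\langle L^\dagger L\rangle=\sum_{a,b}w_{ab}(E_a-E_b)\,N_a(1\mp N_b),
\ee
where the other contraction vanishes because $l_{aa}=0$. The last factor is the usual Pauli blocking or Bose enhancement \cite{UU}. For spin $1/2$ we have $1-N_b>1/2$, while $\sigma$ is twice the classical value $s/2$. For spin $1$ we have $1+N_b>1$ and $\sigma>s/2$. In both cases \eqref{wick} exceeds the classical loss, so
\be\label{quantum}
Q_{\rm quantum}\ge Q
\ee
for every realization in this class, species by species and at every temperature.

The simplest realization reduces $p$ in small steps $\delta$, at a rate equal to $\alpha m^2{\mathbf R}/(m_p^2\delta)$ times the absolute helicity. As $\delta\to0$ the factor $N$ in \eqref{flux} becomes $N(1\mp N)=-T\,dN/dE$. An integration by parts then shows that \eqref{current} holds with
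\be\label{Psi}
s\,\Phi_\pm(y)\ \to\ 2\sigma\sum_{k\ge1}(\mp1)^{k+1}e^{-ky}\Big(\frac yk+\frac1{k^2}\Big).
\ee
Unless stated otherwise we use the classical force below.

We turn to cosmology. In the radiation era the Hubble rate is $H=\gamma T^2/m_p$, with $\gamma=(4\pi^3g_*/45)^{1/2}$ and $g_*$ defined by $\rho=\pi^2g_*T^4/30$. Conservation of entropy gives $dt=-dT/(3c_s^2HT)$, where $c_s$ is the speed of sound, and thermodynamics gives $\Theta=T^5\,d(P/T^4)/dT$. The integral of \eqref{current} can therefore be written in two ways,
\begin{align}\label{master}
\Lambda&=\frac{32\,\alpha}{\gamma_0m_p^5}\int\kappa\,{\cal S}\,\Theta\,T^2\,dT\nonumber\\
&=\frac{32\,\alpha}{\gamma_0m_p^5}\int\kappa\,{\cal S}\,T^7\,d\Big(\frac{P}{T^4}\Big).
\end{align}
Here $\gamma_0=17.15$ is the value of $\gamma$ for $g_*=106.75$, and $\kappa\equiv\gamma_0/(3c_s^2\gamma)$ is close to one.

Only the top quark and the $W$ and $Z$ bosons matter in $\cal S$, since lighter species are suppressed by their squared masses. In a condensate $\phi$ their masses are $m_i\phi/v$, with $v=246.2\GeV$ and $(m_t,m_W,m_Z)=(172.6,\,80.37,\,91.19)\GeV$ \cite{PDG}. Let $z=m_t\phi/(vT)$ be the ratio of the top mass to the temperature, and let $r_W=m_W/m_t$ and $r_Z=m_Z/m_t$. Then ${\cal S}=z^2f(z)$, where
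\be\label{f}
f(z)=6\Phi_+(z)+6r_W^2\Phi_-(r_Wz)+3r_Z^2\Phi_-(r_Zz).
\ee

It remains to find $\phi(T)$ and $\Theta(T)$. At leading order the pressure is the maximum over $\phi$ of $\sum_iP_i-V(\phi)$. The $P_i$ are ideal gas pressures, with all species other than $t$, $W$ and $Z$ taken massless, and $V=\lambda(\phi^2-v^2)^2/4$ \cite{DJ,Dine}. We make no high temperature expansion. The trace of each gas is $\Theta_i=-\phi\,\partial P_i/\partial\phi$, which equals $g_i$ times the squared mass times $\int d^3p\,N/[(2\pi)^3E]$. This gives
\be\label{traces}
\sum_i\Theta_i=\frac{\phi^2}{v^2}\,\mu^2T^2h(z),
\ee
with $\mu^2=(2m_t^2+2m_W^2+m_Z^2)/4=(142.1\GeV)^2$ and
\begin{align}
h(z)&=\frac{2m_t^2I_+(z)+2m_W^2I_-(r_Wz)+m_Z^2I_-(r_Zz)}{4\mu^2},\nonumber\\
I_\pm(y)&=\frac{9\pm3}{\pi^2}\,y\sum_{k\ge1}(\mp1)^{k+1}\frac{K_1(ky)}{k}.\label{h}
\end{align}
Here $K_1$ is the modified Bessel function. The functions $I_\pm$ and $h$ decrease from $1$ at the origin to $0$ at infinity.

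Stationarity of the pressure requires $\lambda\phi^2(v^2-\phi^2)=\sum_i\Theta_i$. The potential contributes $4V$ to the total trace, so in the broken phase
\be\label{Theta}
\Theta=4V+\sum_i\Theta_i=\lambda v^2(v^2-\phi^2)=\mu^2T^2h(z).
\ee
This is the mean-field form of the relation between the trace and the condensate given in \cite{LM}. Comparison with \eqref{traces} shows that the Higgs potential multiplies the curvature by $v^2/\phi^2$. In particular, $\mathbf R$ does not vanish at the transition. The term $4V$ cannot be absorbed into the constant of integration, which has already been fixed by the cold vacuum.

Letting $\phi\to0$ in \eqref{Theta} shows that the symmetric phase becomes unstable at the temperature $T_c$ given by $\lambda v^4=\mu^2T_c^2$. We fix $\lambda$ by identifying $T_c$ with the lattice crossover temperature $159.5\pm1.5\GeV$ \cite{DR}.\footnote{This gives $\lambda v^4=5.14\times10^8\GeV^4$. As a check, the one-loop vacuum potential with $m_H=125.2\GeV$ has $4[V(0)-V(v)]=m_H^2v^2/2+(12m_t^4-6m_W^4-3m_Z^4)/32\pi^2=5.07\times10^8\GeV^4$. At this order the crossover is replaced by a very weak first order transition within about $1\GeV$ above $T_c$. We set $\phi=0$ for $T>T_c$, which lowers $\Lambda$ by less than one percent.} With $\tau=T/T_c$, equation \eqref{Theta} is then solved explicitly in terms of $z$:
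\be\label{gap}
\frac{\phi^2}{v^2}=1-\tau^2h(z),\qquad
\tau=\Big[h(z)+\frac{T_c^2}{m_t^2}z^2\Big]^{-1/2}.
\ee
Since $h\le1$, the masses are never below the parabolic profile $m_i(1-\tau^2)^{1/2}$ assumed in \cite{PS}.

We can now evaluate $\Lambda$. The factor $\kappa$ exceeds one by about three percent in the relevant range, because $1/(3c_s^2)=1+\Theta'/3P'$ with $\Theta'\approx3T^3$ and $P'\approx46T^3$, and $g_*$ stays close to $106.75$. Setting $\kappa=1$ and inserting \eqref{Theta} in \eqref{master}, we obtain
\be\label{K}
\Lambda=\frac{32\,\alpha\,\mu^2T_c^5}{\gamma_0m_p^5}\,{\cal K},\qquad
{\cal K}=\frac15\int_0^1{\cal W}\,d(\tau^5),
\ee
where ${\cal W}=z^2h(z)f(z)$. The prefactor of $\cal K$ equals $3.38\times10^3\alpha\Lobs$. The integrand is listed in Table~\ref{tab}.\footnote{For small arguments it is convenient to use $I_-(y)=1-3y/\pi+(3y^2/2\pi^2)[\ln(4\pi/y)-\gamma_E+1/2]+O(y^4)$ and $\Phi_-(y)=\zeta(3)+(y^2/2)(\ln y-1/2)-y^3/6+O(y^4)$, together with the identities $I_+(y)=2I_-(y)-I_-(2y)$ and $\Phi_+(y)=\Phi_-(y)-\Phi_-(2y)/4$.} The trapezoidal rule on its rows, with ${\cal W}=0$ at $\tau=0$, gives ${\cal K}=0.683$. Using only every second row gives $0.678$, so the quadrature error is below one percent. Our main result is
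\be\label{result}
\Lambda\approx1.0\,\alpha\,\frac{T_c^7}{m_p^5}\approx2.3\times10^3\,\alpha\,\Lobs .
\ee
The observed value is reproduced for $\alpha\approx4\times10^{-4}$. For the quantum realization \eqref{Psi}, the function $f$ is multiplied by $1.78$, $1.77$ and $1.74$ at $z=1/2$, $1$ and $2$ respectively, so that $\Lambda\approx4\times10^3\alpha\Lobs$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$z$ & $T$ (GeV) & $h$ & $f$ & $\cal W$ & $\tau^5$\\
\hline
0.312 & 159.5 & 0.917 & 7.745 & 0.691 & 1\\
0.5 & 154.8 & 0.848 & 7.445 & 1.579 & 0.8606\\
0.75 & 143.7 & 0.752 & 6.939 & 2.935 & 0.5932\\
1 & 129.8 & 0.657 & 6.365 & 4.181 & 0.3564\\
1.25 & 115.7 & 0.568 & 5.768 & 5.117 & 0.2004\\
1.5 & 102.8 & 0.487 & 5.178 & 5.672 & 0.1111\\
1.75 & 91.6 & 0.415 & 4.616 & 5.867 & 0.0626\\
2 & 82.2 & 0.352 & 4.092 & 5.769 & 0.0363\\
2.5 & 67.5 & 0.252 & 3.183 & 5.02 & 0.01354\\
3 & 56.9 & 0.180 & 2.459 & 3.99 & 0.00576\\
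4 & 43.0 & 0.093 & 1.469 & 2.19 & 0.00142\\
5 & 34.5 & 0.050 & 0.894 & 1.12 & 0.00047\\
\end{tabular}
\end{ruledtabular}
\caption{The integrand of \eqref{K}, from \eqref{Phi}, \eqref{f}, \eqref{h} and \eqref{gap}. The first row is the broken phase at $T=T_c$. The estimate of \cite{PS} stops at $z=1/2$.}
\label{tab}
\end{table}

The difference from the earlier estimate is easily traced. Evaluated at the lattice $T_c$, the top quark formula of \cite{PS} already gives about $160\,\alpha\Lobs$, which becomes $13\,\alpha\Lobs$ with the normalization of footnote~\ref{fourpi}. Most of the remaining factor has two sources. First, the top quark is still abundant at the cutoff $z=1/2$, where $\Phi_+$ has fallen by only $8\%$. Table~\ref{tab} shows that $95\%$ of $\Lambda$ is produced later, and about half of it below $130\GeV$. Second, the Higgs potential raises the curvature by a factor $5.0$ at $z=1/2$ and $1.8$ at $z=1$. The small correction factor $10^{-3}$--$10^{-4}$ found in \cite{PS} is an artifact of the cutoff.

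Equation \eqref{result} is a leading order result. The running of the couplings and the thermal fluctuations of the Higgs field each change $\Theta$ by roughly $10$--$15\%$, with opposite signs \cite{LM}. The choice between pole and running masses affects $\cal S$ by a similar amount. We therefore expect \eqref{result} to be correct within a factor of about $1.5$. As this is only an estimate of the error, we next derive a lower bound that does not use the mean-field equation of state.

The bound comes from restricting the second line of \eqref{master} to the window $100\GeV\le T\le140\GeV$. Other temperatures add a non-negative amount, since $\Theta\ge0$. We need three inputs. The first is the SM pressure including QCD and EW corrections, for which $P/T^4=10.91$ at $100\GeV$ \cite{LM} and $11.173$ at $140\GeV$ \cite{DR}. These values belong to the same equation of state, whose percent-level uncertainty lies mainly in the common normalization. Their difference is $0.26$, to be compared with $0.28$ from \eqref{Theta}. The second input is that $g_*\le106.75$ and $c_s^2\le1/3$ in the window \cite{LM}, so that $\kappa\ge1$. The third is that the masses lie between the parabolic profile and their vacuum values, that is,
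\be\label{zrange}
z_-(T)\equiv\frac{m_t}{T}\sqrt{1-\tau^2}\ \le\ z\ \le\ \frac{m_t}{T}<2 .
\ee

We first show that $y^2\Phi_\pm(y)$ increases for $0<y\le2$. From \eqref{Phi}, $\Phi_\pm(y)=\int_y^\infty x\,\ell_\pm(x)\,dx$ with $\ell_\pm(x)=\pm\ln(1\pm e^{-x})$. For fermions $e^x\ell_+(x)$ is increasing, so $\Phi_+\ge(1+y)\ell_+$. For bosons $\Phi_-\ge(1+y)e^{-y}$, while $\ell_-\le1/(e^y-1)\le(1+y)e^{-y}/y$. In both cases $\Phi_\pm\ge y\,\ell_\pm$, and therefore
\be
(y^2\Phi_\pm)'=2y\Phi_\pm-y^3\ell_\pm\ge y^2(2-y)\,\ell_\pm\ge0 .
\ee
Together with \eqref{zrange}, this implies
\be
{\cal S}\,T^7\ge m_t^2\,(1-\tau^2)\,T^5f(z_-).
\ee
The factor $f(z_-)$ increases with $T$, because $f$ and $z_-$ are both decreasing functions. The factor $(1-\tau^2)T^5$ has a single maximum and is larger at $140\GeV$ than at $100\GeV$. The right hand side is thus smallest at $100\GeV$, where $z_-=1.345$ and $f=5.54$, and its value there is $1.0\times10^{15}\GeV^7$. We conclude that
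\be\label{bound}
\Lambda\ge\frac{32\,\alpha}{\gamma_0m_p^5}\,(0.26)\,10^{15}\GeV^7>400\,\alpha\,\Lobs ,
\ee
and hence $\alpha<2.5\times10^{-3}$. By \eqref{quantum} the same bound holds for all the quantum realizations described above.\footnote{The bound is not sensitive to its inputs. If the masses fell below the parabolic profile by a factor $c<1$, it would be multiplied by no less than $c^2$, since $f$ is decreasing. One may also smooth the sign function in \eqref{force}, as suggested in \cite{PS2}. Replacing it by $(s\cdot\xi)/(s\,|u\cdot\xi|)$ turns $p/2E$ in \eqref{power} into $p^2/3E^2$. By the Cauchy--Schwarz inequality, the loss of each species is then multiplied by at least $\frac23\langle p/E\rangle\ge\frac23\Phi_\pm(y)/\Phi_\pm(0)$, where we used \eqref{flux} and the fact that the number density decreases with the mass. This factor exceeds $1/3$ in the window, so $\Lambda>130\,\alpha\Lobs$.}

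The usual modifications of the thermal history do not weaken \eqref{bound}. By \eqref{current}, the amount of $\Lambda$ produced per e-fold at a given temperature is proportional to the total trace divided by $H$. An additional component with density $x\rho$ and equation of state $w$ multiplies this ratio by
\be
\frac{1+(1-3w)\,x\rho/\Theta}{\sqrt{1+x}} .
\ee
Since $1+x/2\ge\sqrt{1+x}$, the factor is at least one whenever $1-3w\ge\Theta/2\rho$. Throughout the range of Table~\ref{tab} we have $\Theta/2\rho<0.02$. Any component with $w\le0.32$, such as an oscillating inflaton or a massive relic, therefore increases $\Lambda$. Entropy released by its decay acts in the same direction, because the plasma then spends more e-folds in each interval of temperature.

Two ways of lowering $\Lambda$ remain. One is a dominant extra component with $w>0.32$. The other is a plasma that never reaches the crossover. In the second case $\alpha=1$ requires ${\cal K}=3.0\times10^{-4}$, with the integral in \eqref{K} ending at the highest temperature attained. The last two rows of Table~\ref{tab} show that this temperature must be about $40\GeV$.

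Our formula also has consequences for physics beyond the SM. The integral \eqref{master} is insensitive to high temperatures only because SM masses switch off above $T_c$. Consider instead a spin $1/2$ fermion with $g$ states and a bare mass $M$, in equilibrium up to a temperature $T_*\gg M,T_c$. At high temperature it gives ${\cal S}=\frac38\zeta(3)\,gM^2/T^2$. The trace is $\Theta=\Delta T^4+gM^2T^2/24$, where $\Delta>0$ is the slowly varying anomaly due to the running couplings \cite{LM}. With $\kappa\approx1$, the leading contribution of this particle to \eqref{master} is
\be\label{bare}
\Lambda_M\approx\frac{12\,\zeta(3)\,\alpha\,gM^2}{\gamma_0m_p^5}\Big[\frac{\Delta\,T_*^5}{5}+\frac{gM^2T_*^3}{72}\Big].
\ee
It is dominated by the highest temperature, as also happens in the different model of \cite{other}. The ratio of \eqref{bare} to \eqref{result} does not depend on $\alpha$. Even if the anomaly is dropped, a Majorana fermion ($g=2$) contributes less than the EW crossover only when
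\be\label{desert}
M^4T_*^3\lesssim(250\GeV)^7 .
\ee
A WIMP with a bare mass of $1$ TeV, thermalized at $10$ TeV, would contribute over $10^7$ times more than the SM. Contrary to the expectation in \cite{PS}, such dark matter cannot be ignored.

These results change what the mechanism says about quantum gravity. The scaling $\Lambda\sim T_c^7/m_p^5$ identified in \cite{PS,PSB} is confirmed, with a coefficient that turns out to be close to $\alpha$. The numerical agreement for a coupling of order one is not confirmed, since in the standard thermal history such a coupling overproduces dark energy by three orders of magnitude. We have not derived $\alpha$, nor explained why the constant of integration should vanish. Granting the latter, a microscopic theory of the friction now has a definite target, $\alpha\approx(2\text{--}4)\times10^{-4}$ for the two realizations evaluated here. The proposal can also be tested outside cosmology: the discovery of a spinning particle with a bare mass violating \eqref{desert} would mean that, within this mechanism, the EW scale does not set the value of $\Lambda$.

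\end{document}
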